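# The binomial formula for nonsymmetric elliptic interpolation functions and Koornwinder polynomials

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The $q$-Chu–Vandermonde sum expands a $q$-shifted factorial in terms of those with another base point. Okounkov [O1] generalized it to symmetric interpolation Macdonald polynomials, and Sahi [S2, Th. 1.3] to the nonsymmetric polynomials of [K] and [S1]. The symmetric theory has since been extended to Koornwinder polynomials [O2] and to elliptic functions [R], [CG].

Here we make both extensions in the nonsymmetric case. We construct nonsymmetric elliptic interpolation functions and prove their binomial formula, of which Sahi's is a limit. We also prove a binomial formula for nonsymmetric Koornwinder polynomials, a problem raised in [DKS].

Let $W=\langle s_0,\dots,s_n\rangle$ be the affine Weyl group of type $C_n$. It acts on weights $\beta\in\mathbb Z^n$ and on points $x$. For $0<i<n$ the reflection $s_i$ exchanges coordinates $i$ and $i+1$, while
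$$s_0:\ \beta_1\mapsto-1-\beta_1,\quad x_1\mapsto 1/(qx_1);\qquad s_n:\ \beta_n\mapsto-\beta_n,\quad x_n\mapsto 1/x_n .$$
Write $|\beta|=\sum|\beta_i|$ and $\rho_i=n-i+\frac12$. The *level*, *height* and *rank* of the $i$-th entry of $\beta$ are
$$k_i=\max(2\beta_i,-2\beta_i-1),\qquad h_i=|2n\beta_i+\rho_i|,\qquad r_i=\#\{j: h_j<h_i\}.$$
Put $\epsilon_i=1$ if $\beta_i\ge0$ and $\epsilon_i=-1$ otherwise. Define the point $\bar\beta=\bar\beta(u)$ by
$$\bar\beta_i=q^{\beta_i}(ut^{r_i})^{\epsilon_i}.$$
We write $\beta\subseteq\gamma$ if, for every $r$, the height of rank $r$ in $\beta$ is at most the height of rank $r$ in $\gamma$. On compositions this is the order of [K] and [S2].

For $|p|<1$ put
$$[z]=z^{-1/2}\prod_{j\ge0}(1-p^jz)(1-p^{j+1}/z),\qquad\text{so that}\quad[1/z]=-[z].$$
All variables and parameters come with chosen logarithms. Parameters are generic: no nontrivial monomial in them lies in $p^{\mathbb Z}$. We work with $p\neq0$ and obtain the case $p=0$ by continuity.

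Put $\omega_0(x,y)=[qx_1y_1/c]$ and $\omega_n(x,y)=[cx_ny_n]$. For $0<i<n$ and $j=0,n$, define operators on meromorphic functions of $x$ by
$$C_i(y)=\frac{[Y][X/t]\,s_i-[t][X/Y]}{[X][Y/t]},\qquad C_j(y)=\frac{\omega_j(x,s_jy)}{\omega_j(x,y)},$$
where $X=x_i/x_{i+1}$ and $Y=y_i/y_{i+1}$.

**Definition:** The *interpolation functions* $G_\beta=G_\beta(x;c,u)$, for $\beta\in\mathbb Z^n$, are given by

1) $G_0=1$;
2) $G_{s_i\beta}=C_i(\bar\beta)G_\beta$ whenever $0\le i\le n$ and $s_i\beta\ne\beta$.

**1.1. Theorem.** *This recursion is consistent. We have $G_\beta(\bar\gamma(cu))=0$ unless $\beta\subseteq\gamma$, and $G_\beta(\bar\beta(cu))\neq0$.*

The values at the points $\bar0(v)=(vt^{n-1},\dots,vt,v)$ are products.

**1.2. Theorem.** *With $z_{im}=q^mut^{r_i}$, we have*
$$G_\beta(\bar0(v);c,u)=\prod_{i=1}^n\ \prod_{0\le m<k_i/2}\frac{[vt^{n-1}/(cz_{im})]}{[qvt^{n-1}z_{im}/c]}\prod_{0<m\le k_i/2}\frac{[cvz_{im}]}{[cv/z_{im}]}.$$

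The label and the argument obey a reciprocity law.

**1.3. Theorem.**
$$\frac{G_\alpha(\bar\gamma(v);c,u)}{G_\alpha(\bar0(v);c,u)}=\frac{G_\gamma(\bar\alpha(u);c,v)}{G_\gamma(\bar0(u);c,v)}.$$

Let $I(\beta)$ be the list containing, for each pair with $h_i>h_j$, the monomials

- $q^mt^{r_i-r_j}$ for $0<2nm<h_i-h_j$,
- $q^mu^2t^{r_i+r_j}$ for $0<2nm<h_i+h_j$.

For a further parameter $d$, put $e=c^2d^2$ and
$$\Delta_\beta=(-1)^{|\beta|}\prod_{Z\in I(\beta)}\frac{[Zt]}{[Z/t]}\ \prod_{i=1}^n\prod_{0<m\le k_i/2}\frac{[eq^{-m}t^{-r_i}][u^2q^mt^{r_i}]}{[q^mt^{r_i}][eu^2q^mt^{r_i}]}.$$

Our main theorem is the following elliptic binomial formula, which has $n$ additional free parameters $\xi_i$.

**1.4. Theorem.** *Let $\alpha\in\mathbb Z^n$ and $y=\bar\alpha(du)$. Then*
$$\frac{G_\alpha(x;cd,du)}{G_\alpha(\bar0(cu);cd,du)}\prod_{i=1}^n[\xi_i]\Big[\frac{d\xi_ix_i}{cy_i}\Big]
=\sum_{\beta\subseteq\alpha}\Delta_\beta\,G_\beta(y;d,u)\,G_\beta(x;c,u)\prod_{i=1}^n\Big[\frac{\xi_ix_i}{c\bar\beta_i}\Big]\Big[\frac{d\xi_i\bar\beta_i}{y_i}\Big].$$

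Setting $p=0$ and letting every $\xi_i\to\infty$ removes the products.

**1.5. Corollary.** *For $p=0$,*
$$\frac{G_\alpha(x;cd,du)}{G_\alpha(\bar0(cu);cd,du)}=\sum_{\beta\subseteq\alpha}\Delta_\beta\,G_\beta(\bar\alpha(du);d,u)\,G_\beta(x;c,u).\qquad\square$$

**1.6. Proposition.** *For a composition $\alpha$, Corollary 1.5 degenerates term by term to the binomial formula of* [S2, Th. 1.3].

Laurent polynomials appear when $p=0$, $c=a/u$ and $u\to\infty$. Call the step $\beta\to s_i\beta$ *upward* if $\beta_1\ge0$ (for $i=0$), $\beta_i<\beta_{i+1}$ (for $0<i<n$), or $\beta_n<0$ (for $i=n$). Let
$$T_i=t+\frac{x_i-tx_{i+1}}{x_i-x_{i+1}}(s_i-1).$$

**Definition:** Put $N_0=1$. For upward steps, with $z=\bar\beta(a)$, define $N_\beta=N_\beta(x;a)$ by
$$N_{s_0\beta}=q^{\beta_1}(x_1^{-1}-z_1^{-1})N_\beta,\qquad N_{s_n\beta}=-a(x_n-z_n)N_\beta,$$
$$N_{s_i\beta}=\Big(T_i-\frac{(1-t)Y}{1-Y}\Big)N_\beta\qquad(0<i<n).$$
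Here $Y=z_i/z_{i+1}$ if $\epsilon_i=\epsilon_{i+1}$, and $Y=0$ otherwise.

**1.7. Theorem.** *The polynomial $N_\beta$ is well defined. It is $x^\beta$ plus monomials $x^\gamma$ with $|\gamma|\le|\beta|$ and $\gamma<\beta$ in the Bruhat order. We have $N_\beta(\bar\gamma(a);a)=0$ unless $\beta\subseteq\gamma$, and $N_\beta(\bar\beta(a);a)\ne0$.*

Let $E_\alpha$ be the monic nonsymmetric Koornwinder polynomial of [S3], [St], taken with parameters $q^{-1},t^{-1},a_1^{-1},\dots,a_4^{-1}$. Put $a=a_1$ and $\tilde a=(a_1a_2a_3a_4/q)^{1/2}$.

**1.8. Theorem.**
$$\frac{E_\alpha(x)}{E_\alpha(\bar0(a))}=\sum_{\beta\subseteq\alpha}\frac{N_\beta(\bar\alpha(\tilde a);\tilde a)}{N_\beta(\bar\beta(\tilde a);\tilde a)}\ \frac{N_\beta(x;a)}{E_\beta(\bar0(a))}.$$

Disveld, Koornwinder and Stokman [DKS, Th. 1] defined a different family, which we write $D_\alpha$. It is the unique Laurent polynomial in the span of the $x^\gamma$ with $|\gamma|\le|\alpha|$ such that $D_\alpha(\bar\gamma(a))=\delta_{\alpha\gamma}$ for $|\gamma|\le|\alpha|$. They conjectured extra vanishing on the basis of computations in rank two. We obtain it in every rank.

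**1.9. Corollary.** *$D_\alpha(\bar\gamma(a))=0$ unless $\alpha\subseteq\gamma$.*

We do not prove a converse to any of these vanishing statements.

The closest earlier results are the following. The symmetric counterparts of Theorems 1.1–1.4 are in [R] and [CG], and that of Theorem 1.8 is in [O2]. In type $A$, dual forms of Sahi's formula and related connection coefficients are studied in [LRW] and [SS], and nonsymmetric rational interpolation functions were announced in [LRW].

The passage from reciprocity to a binomial formula follows [O1] and [S2]. The use of two complementary grids comes from [R]. For $0<i<n$, $C_i$ is the operator of Shibukawa and Ueno [SU]; see [FP] for its action on theta functions and [H] for related boundary operators. Systems symmetric in the variable and the spectral parameter occur in [MS] and [RSVZ], and our even and odd levels resemble the alternating rows of [BW].

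Unlike the argument in [S2], our construction uses no Cherednik operators. Their role is taken by two reflection symmetries in $x$ (Proposition 3.1), which we derive from Abel's theorem.

## 2. Preliminaries

Through Section 7 we write $a=cu$ and $b=qut^{n-1}/c$.

**2.1. Lemma.**

1) *If $s_i\beta\ne\beta$, then the entries keep their ranks under $s_i$, and $\overline{s_i\beta}=s_i\bar\beta$.*
2) *If $s_i\beta=\beta$, then $\bar\beta_i=t\bar\beta_{i+1}$ for $i<n$, and $\bar\beta_n=u$ for $i=n$.*
3) *Every weight is reached from $0$ by upward steps. For such a step, $s_i\beta\not\subseteq\beta$.*

*Proof:* We have $h_i=nk_i+n-i+\frac12$ for even $k_i$, and $h_i=nk_i+i-\frac12$ for odd $k_i$. So the heights are distinct and determine $\beta$.

A reflection changes each affected height by one, and it exchanges two heights only if the two entries are equal. This gives 1), and 2) is immediate.

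An upward step increases some height and also increases $\sum h_i^2$. A weight that is not the target of an upward step satisfies $0\le\beta_1\le\dots\le\beta_n\le0$, so it is $0$. This gives 3). $\square$

A meromorphic function of $\log z$ has *type* $(k,\nu)$ if it has the quasi-periodicity of $[z/\nu][z]^{k-1}$. We use two classical facts. For $k\ge1$ the entire functions of this type form a space of dimension $k$. A nonzero entire function of this type has $k$ zeros modulo $p^{\mathbb Z}$, and their product is $\nu$ modulo $p^{\mathbb Z}$ (Abel's theorem).

The substitution $x_i\mapsto q^{-1/2}/x_{n+1-i}$, made simultaneously in $y$, exchanges $s_i$ with $s_{n-i}$ and $C_i$ with $C_{n-i}$. It sends $\omega_n$ to $-\omega_0$. We call it the *mirror symmetry*.

**2.2. Lemma.** *The $C_i$ extend to a cocycle on $W$, so that $C_{vw}(y)=C_v(wy)C_w(y)$.*

*Proof:* The relation $C_i(s_iy)C_i(y)=1$ is clear for $i=0,n$. For other $i$ it reduces to the Weierstrass identity
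$$[t]^2[XY][X/Y]-[Y]^2[Xt][X/t]=[X]^2[tY][t/Y].$$
The commutation relations are clear.

Put $\sigma_Y(X)=[X/Y]/([X][Y])$. For $0<i<n$, the operator $C_i$ is a scalar multiple of $R_i(Y)=\sigma_t(X)s_i-\sigma_Y(X)$. The braid relations of length three are therefore the Yang–Baxter equation of [SU] (see also [FP]):
$$R_i(U)R_{i+1}(UV)R_i(V)=R_{i+1}(V)R_i(UV)R_{i+1}(U).$$

By mirror symmetry, only the relation between $s_{n-1}$ and $s_n$ remains, and we may take $n=2$. Put $U=y_1/y_2$, $V=y_1y_2$ and $\kappa_{il}=[cx_l/y_i]/[cx_ly_i]$. The relation is
$$R_1(U)\,\kappa_{12}\,R_1(V)\,\kappa_{22}=\kappa_{22}\,R_1(V)\,\kappa_{12}\,R_1(U).$$
The coefficients of the identity agree by inspection. Those of $s_1$ agree if
$$[V]\big([X/U]\kappa_{12}\kappa_{21}-[XU]\kappa_{11}\kappa_{22}\big)+[U]\big([XV]\kappa_{11}\kappa_{21}-[X/V]\kappa_{12}\kappa_{22}\big)=0.$$

The left side has type $(0,V^2)$ in $c$, with at most simple poles at $c=1/(x_ly_i)$. At $c=1/(x_1y_1)$ we have $\kappa_{22}=[XV]/[XU]$ and $\kappa_{21}=[V]/[U]$, so the residue there vanishes. The expression is symmetric in $x_1,x_2$ and antisymmetric in $y_1,y_2$, so the other residues vanish too. It is thus entire of type $(0,V^2)$, hence zero. $\square$

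**2.3. Lemma.** *The $G_\beta$ exist. For every $\beta$ and $0<i<n$, with $Y=\bar\beta_i/\bar\beta_{i+1}$,*
$$[X][Y/t]\,G_{s_i\beta}(x)-[Y][X/t]\,G_\beta(s_ix)+[t][X/Y]\,G_\beta(x)=0.\tag{R}$$

*Proof:* Let $w$ be the shortest element of $W$ with $w0=\beta$. Along a reduced word for $w$ every step changes the weight. So each ratio $Y$ occurring in $C_w(y)$ contains a nonzero power of $q$, and $C_w(y)$ is regular at all permutations of $\bar0$. Put $G_\beta=C_w(\bar0)1$.

If $s_i\beta\ne\beta$, then $s_iw$ is the shortest element for $s_i\beta$. This gives the recursion, and hence (R) in this case.

If $s_i\beta=\beta$, then $s_iw=ws_l$ for some $l\geq1$, and $l<n$ because $s_l$ is conjugate to $s_i$. We have
$$C_i(wy)C_w(y)=C_w(s_ly)C_l(y),\qquad (wy)_i/(wy)_{i+1}=y_l/y_{l+1}.$$
Multiply the first identity by $[y_l/(ty_{l+1})]$, put $y=\bar0$, and apply it to $1$. The result is $(s_i-1)G_\beta=0$, which is (R) for $Y=t$. $\square$

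## 3. Reflections

Put $\mu_j(x)=\omega_j(x,\bar0)$, so that $\mu_0=[bx_1]$ and $\mu_n=[ax_n]$.

**3.1. Proposition.** *For $j=0,n$, the function $G_\beta(x)\mu_j(x)/\omega_j(x,\bar\beta)$ is invariant under $x\mapsto s_jx$.*

*Proof:* We treat $j=n$. The proof for $j=0$ is its mirror image, since we use only that $\mu_n$ depends on $x_n$ alone.

Let $\mathcal E(z)$ be the space of functions $f$ such that $f\mu_n/[czx_n]$ is $s_n$-invariant. It is preserved by operators involving only $x_1,\dots,x_{n-1}$. Call $\beta$ *good* if $G_\beta\in\mathcal E(\bar\beta_n)$. The weight $0$ is good, and goodness is preserved by every $s_i$ with $i\neq n-1$.

It suffices to show that if all of $S_n\beta$ is good, then so is every $\gamma$ in $S_ns_n\beta$ or $S_ns_0\beta$.

Write $M_i(Y)=[Y/t]C_i$ and $y=\bar\beta$. Then $M_i(1)=-[t]$. By (R), $M_i(y_i/y_{i+1})G_\beta$ is zero if $s_i\beta=\beta$, and is a nonzero multiple of $G_{s_i\beta}$ otherwise.

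*Case 1: $\gamma\in S_ns_n\beta$, with $\beta_n\neq0$.* If $\gamma_n=-\beta_n$, then $\gamma$ is good by the invariance just noted. Otherwise, after permuting the first $n-1$ entries of $\beta$ and of $\gamma$, we have $\gamma=s_{n-1}s_n\beta\neq s_n\beta$. Put
$$\Psi(z)=M_{n-1}(y_{n-1}/z)\,\frac{[czx_n]}{[cy_nx_n]}\,G_\beta .$$
This is entire of type $(2,\,y_{n-1}/(cx_{n-1}))$ in $z$.

It lies in $\mathcal E(y_{n-1})$ at $z=y_n$, because $s_{n-1}\beta$ is good. It also does so at $z=y_{n-1}$, because $\beta$ is good. Hence
$$(1-s_n)\big(\Psi(z)\mu_n/[cy_{n-1}x_n]\big)$$
has two zeros whose product is independent of $x_{n-1}$. By Abel's theorem it vanishes identically. Taking $z=1/y_n$ shows that $\gamma$ is good.

*Case 2: $\gamma\in S_ns_0\beta$.* If $-1-\beta_1$ occurs among $\gamma_1,\dots,\gamma_{n-1}$, then $s_0,\dots,s_{n-2}$ carry $\gamma$ into $S_n\beta$, so $\gamma$ is good. Otherwise $\gamma_n=-1-\beta_1$, and we may assume $\beta=(\beta_1,\gamma_1,\dots,\gamma_{n-1})$. Put
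$$\Psi(z)=M_{n-1}(z/y_n)\cdots M_1(z/y_2)\,\frac{[qzx_1/c]}{[qy_1x_1/c]}\,G_\beta .$$
The operator $M_i(z/y_{i+1})$ turns type $(k,\nu/x_i)$ in $z$ into type $(k+1,\nu y_{i+1}/x_{i+1})$. Therefore
$$\Theta(z)=(1-s_n)\big(\Psi(z)\,[cz/x_n]\,\mu_n\big)$$
is entire of type $(n+1,\,y_2\cdots y_n/q)$. It vanishes at $z$ exactly when $\Psi(z)\in\mathcal E(z)$.

We claim that $\Theta(y_l)=0$ for $1\le l\le n$. Since $S_n\beta$ is good,
$$M_{n-1}(y_l/y_n)\cdots M_l(y_l/y_{l+1})G_\beta\in\mathcal E(y_l).$$
For $l=1$ this function is $\Psi(y_1)$. For $l>1$, the factor $M_{l-1}(1)$ of $\Psi(y_l)$ is a scalar. The operators to its right involve only $x_1,\dots,x_{l-1}$, so they commute with those to its left and preserve $\mathcal E(y_l)$. This proves the claim.

By Abel's theorem, $\Theta$ also vanishes at $z=1/(qy_1)$. There $\Psi$ is a nonzero multiple of $G_\gamma$, and $\bar\gamma_n=1/(qy_1)$. So $\gamma$ is good. $\square$

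Let $P_K(x)=\prod_i\varpi_K(x_i)$, where $\varpi_K(z)$ is the product of the first $K$ terms of the sequence
$$[bz],\ [b/z],\ [qbz],\ [qb/z],\ [q^2bz],\ \dots$$

**3.2. Lemma.** *The function $G_\beta$ has type $(0,\bar0_i/\bar\beta_i)$ in $x_i$. If all levels of $\beta$ are at most $K$, then $P_KG_\beta$ is entire.*

*Proof:* We use induction along upward steps. The assertion about types is read off from the $C_i$.

For $0<i<n$, the numerator of $C_i(\bar\beta)P_KG_\beta$ is quasi-periodic and vanishes at $X=1$. So it is divisible by $[X]$, and no pole is created.

Now consider a step $s_j$, with $j=0$ or $n$, which raises an entry of level $k$ and rank $r$. Up to sign, the new denominator $\omega_j(x,\bar\beta)$ is term number $k+1$ of the above sequence, with $b$ replaced by $bt^{r-n+1}$.

If $r=n-1$, then $k$ is the largest level of $\beta$, and the assertion follows. If $r<n-1$, the invariant function of Proposition 3.1 has no pole on the $s_j$-image of the divisor $\omega_j=0$. So it has none on that divisor either, and no pole is created. $\square$

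In particular, $G_\beta$ is regular at $\bar\gamma(v)$ for $v=a$ and for generic $v$.

Fix $M\geq1$ and let $B=\{-M,\dots,M-1\}^n$. Put
$$P=P_{2M-1},\qquad a'=q^{1-M}/b,\qquad H_\beta=PG_\beta\quad(\beta\in B).$$
The $H_\beta$ are entire and satisfy (R) and the recursion. The function $P/[bx_1]$ is $s_0$-invariant and $P\cdot[a'x_n]$ is $s_n$-invariant. So Proposition 3.1 holds for $H_\beta$ with
$$\mu_0=1,\qquad \mu_n=[ax_n][a'x_n].$$
For $f=G$ or $f=H$, with the corresponding $\mu_j$ and with $y=\bar\beta$, we thus have
$$f_\beta(x)\,\mu_j(x)\,\omega_j(s_jx,y)=f_\beta(s_jx)\,\mu_j(s_jx)\,\omega_j(x,y).\tag{W}$$

## 4. Vanishing

*Proof (of Theorem 1.1):* Consistency is Lemma 2.3. Put $g(\beta,\gamma)=G_\beta(\bar\gamma(a))$. For $0<i<n$, relation (R) has two consequences:

(a) If $s_i\gamma\ne\gamma$, then $g(\beta,s_i\gamma)$ is a linear combination of $g(\beta,\gamma)$ and $g(s_i\beta,\gamma)$.

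(b) If $s_i\gamma=\gamma$, then $g(s_i\beta,\gamma)=g(\beta,\gamma)$.

Suppose $\beta\not\subseteq\gamma$. We prove $g(\beta,\gamma)=0$ by induction on the sum of the levels of $\gamma$.

Let $\nu_h$ denote the number of heights less than $h$. Choose the least integer $h$ with $\nu_h(\gamma)>\nu_h(\beta)$, and write $h=nk+l$ with $0<l\le n$. If $k$ is even, let $J$ be the last $l$ positions and put $j=n$. If $k$ is odd, let $J$ be the first $l$ positions and put $j=0$. The *end* of $J$ means position $n$ or position $1$, respectively.

The number $\nu_h$ counts the entries of level less than $k$ together with the entries of level $k$ in $J$. By minimality of $h$, the weight $\gamma$ has more entries of level $k$ in $J$ than $\beta$ has. This inequality, and the inequality for $\nu_h$, survive any permutation of $J$ applied to $\beta$ or to $\gamma$. We treat all these permuted pairs together.

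By (a), we may assume that the entries of $\gamma$ of level $k$ in $J$ form a block at the end of $J$. In one position of this block, $\beta$ has an entry of another level. By (b), we may assume that this position is the end.

Now put $x=\bar\gamma(a)$ in (W). The factor $\mu_j(x)$ is nonzero. So is $\omega_j(s_jx,y)$, which equals $[cy_n/x_n]$ or $[y_1/(cx_1)]$, because the two end entries differ.

If $k=0$, then $x_n=a$ and $\mu_n(s_nx)=0$, so $g(\beta,\gamma)=0$. If $k>0$, then $g(\beta,\gamma)$ is a multiple of $g(\beta,s_j\gamma)$. This vanishes by induction, since $s_j\gamma$ has a smaller sum of levels and the same $\nu_h$.

It remains to consider the diagonal values. Let $\beta\to s_i\beta$ be an upward step, and put $y=\bar\beta$. For $i=j\in\{0,n\}$, the recursion and (W) give
$$\frac{f_{s_j\beta}(s_jx)}{f_\beta(x)}=\frac{\omega_j(s_jx,s_jy)\,\mu_j(x)}{\omega_j(x,y)\,\mu_j(s_jx)}.\tag{1}$$
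At $x=\bar\beta(a)$ this equals
$$\frac{[1/(qc^2y_1^2)][qut^{n-1}y_1]}{[qy_1^2][ut^{n-1}/(c^2y_1)]}\quad(j=0),\qquad\frac{[c^2/y_n^2][uy_n]}{[y_n^2][c^2u/y_n]}\quad(j=n).\tag{2}$$
For $0<i<n$ we have $g(s_i\beta,\beta)=0$ by Lemma 2.1. So (R) for $s_i\beta$, evaluated at $x=\bar\beta(a)$, gives
$$\frac{g(s_i\beta,s_i\beta)}{g(\beta,\beta)}=\frac{[X][Yt]}{[Y][X/t]},\qquad Y=y_i/y_{i+1}.\tag{3}$$
All these factors are finite and nonzero, so $g(\beta,\beta)\ne0$. $\square$

There is also a second grid. For $\beta\in B$ define $\beta^*\in B$ by $\beta_i^*=\beta_i-\epsilon_iM$. Its heights are $2nM-h_i$, so $*$ is an involution reversing $\subseteq$. With $u'=a'/c=q^{-M}t^{1-n}/u$, we have $\overline{\beta^*}(u')=\bar\beta(u)$. Put
$$\hat\beta=\overline{\beta^*}(a'),\qquad\text{so that}\qquad\hat\beta_i=c^{-\epsilon_i}\bar\beta_i .$$
The point $\hat\beta$ depends on $(c,u)$ only through $b$.

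**4.1. Lemma.** *For $\beta,\gamma\in B$ we have $H_\beta(\hat\gamma)=0$ unless $\gamma\subseteq\beta$. Moreover $H_\beta(\hat\beta)\ne0$.*

*Proof:* The family $\beta\mapsto H_{\beta^*}$ satisfies (R) and (W) with $u'$ in place of $u$, and $\mu_n$ is symmetric in $a$ and $a'$. So the vanishing argument above applies to it word for word.

Next, $H_0(\hat0)=P(\hat0)\ne0$. For upward steps $s_0$ and $s_n$ within $B$, all factors of (1) are nonzero at $x=\hat\beta$. For an upward step $s_i$ with $0<i<n$, we have $H_\beta(s_i\hat\beta)=0$. So (R) at $s_i\hat\beta$ gives
$$\frac{H_{s_i\beta}(s_i\hat\beta)}{H_\beta(\hat\beta)}=\frac{[Y][Xt]}{[X][Y/t]}\neq0,\qquad X=\frac{\hat\beta_i}{\hat\beta_{i+1}},\quad Y=\frac{\bar\beta_i}{\bar\beta_{i+1}}.\tag{4}$$
This completes the induction. $\square$

## 5. Evaluation

*Proof (of Theorem 1.2):* At $x=\bar0(v)$ we have $X=t$ for every $i$. So (R) shows that $G_\beta(\bar0(v))$ is invariant under permutations of $\beta$.

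Along an upward path each entry keeps its rank and passes once through each lower level. For an entry of rank $r$, put $z=q^mut^r$.

- The step from level $2m$ to level $2m+1$ multiplies the value by $C_0=[vt^{n-1}/(cz)]/[qvt^{n-1}z/c]$.
- The step from level $2m-1$ to level $2m$ multiplies it by $C_n=[cvz]/[cv/z]$.

The product of these factors is the stated formula. $\square$

## 6. Reciprocity

*Proof (of Theorem 1.3):* Put $x=\bar\gamma(v)$, $y=\bar\alpha(u)$ and
$$\kappa(\alpha,\gamma)=G_\alpha(\bar\gamma(v);c,u)\,G_\gamma(\bar0(u);c,v).$$
The second factor is invariant under permutations of $\gamma$. So (R) gives
$$[X][Y/t]\,\kappa(s_i\alpha,\gamma)-[Y][X/t]\,\kappa(\alpha,s_i\gamma)+[t][X/Y]\,\kappa(\alpha,\gamma)=0.$$

For $j=0,n$, the quotient $\kappa(\alpha,\gamma)/\omega_j(x,y)$ is unchanged by $\alpha\mapsto s_j\alpha$, by the recursion for $G_\alpha$. It is also unchanged by $\gamma\mapsto s_j\gamma$, by Proposition 3.1 for $G_\alpha$ and the recursion for $G_\gamma$.

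This system of equations is symmetric under $(\alpha,u)\leftrightarrow(\gamma,v)$. Hence it is also satisfied by
$$\kappa'(\alpha,\gamma)=G_\gamma(\bar\alpha(u);c,v)\,G_\alpha(\bar0(v);c,u).$$
By induction along upward steps in $\alpha$, a solution is determined by its values at $\alpha=0$. There $\kappa=\kappa'$. $\square$

## 7. The binomial formula

For generic $\eta=(\eta_1,\dots,\eta_n)$ put
$$F_\beta(x;c,u,\eta)=G_\beta(x;c,u)\prod_i\big[x_i\bar0_i/(\eta_i\bar\beta_i)\big].$$
By Lemma 3.2 this has type $(1,\eta_i)$ in $x_i$, for every $\beta$.

**7.1. Lemma.** *The span of $\{F_\beta(x;c,u,\eta):\beta\subseteq\alpha\}$ depends on $(c,u)$ only through $u/c$.*

*Proof:* Choose $M$ with $\alpha\in B$. For $\beta\in B$, the functions $PF_\beta$ are entire, and their types depend only on $b$ and $\eta$. The space $\mathcal V$ of entire functions of these types has dimension $(2M)^n=|B|$.

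By Lemma 4.1 the matrix $(PF_\beta)(\hat\gamma)$ is triangular with nonzero diagonal. So the $PF_\beta$ form a basis of $\mathcal V$. Those with $\beta\subseteq\alpha$ span the subspace of functions vanishing at $\hat\gamma$ for all $\gamma\in B$ with $\gamma\not\subseteq\alpha$. This description involves only $b$ and $\eta$. $\square$

*Proof (of Theorem 1.4):* Put $\eta_i=c\bar0_i/\xi_i$ and $\eta_i'=d\xi_i\bar0_i$. By Lemma 7.1 we can write
$$\frac{F_\alpha(x;cd,du,\eta)}{G_\alpha(\bar0(cu);cd,du)}=\sum_{\beta}b_{\alpha\beta}\,F_\beta(x;c,u,\eta),\tag{5}$$
where $b_{\alpha\beta}=0$ unless $\beta\subseteq\alpha$. By Theorem 1.3, the left side at $x=\bar\gamma(cu)$ equals
$$(-1)^n\,\frac{F_\gamma(\bar\alpha(du);cd,cu,\eta')}{G_\gamma(\bar0(du);cd,cu)}.$$

By Theorem 1.1, the matrix $F_\beta(\bar\gamma(cu);c,u,\eta)$ is triangular for $\subseteq$, with nonzero diagonal. Inverting it gives $b_{\alpha\beta}=\phi_\beta(\bar\alpha(du))$. Here $\phi_\beta$ is independent of $\alpha$ and is a combination of the $F_\gamma(\cdot\,;cd,cu,\eta')$ with $\gamma\subseteq\beta$.

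By Lemma 7.1, $\phi_\beta$ is also a combination of the $F_\gamma(\cdot\,;d,u,\eta')$ with $\gamma\subseteq\beta$. It vanishes at $\bar\alpha(du)$ for all $\alpha\subsetneq\beta$. So by Theorem 1.1,
$$\phi_\beta=\lambda_\beta F_\beta(\cdot\,;d,u,\eta')$$
for some scalar $\lambda_\beta$.

To find $\lambda_\beta$, put $\alpha=\beta$ in (5), multiply by $P$, and evaluate at $\hat\beta$. By Lemma 4.1 only the term $\beta$ survives on the right.

The factors involving $\xi_i$ contribute to $b_{\beta\beta}$ the quantity $1$ if $\beta_i\ge0$, and $[d^2\xi_i]/[\xi_i]$ if $\beta_i<0$. In these two cases they contribute $-[\xi_i]$ and $-[d^2\xi_i]$, respectively, to $F_\beta(\bar\beta(du);d,u,\eta')$. Hence
$$\lambda_\beta=\frac{(-1)^n}{\prod_i[\xi_i]}\cdot\frac{A_\beta}{A'_\beta A''_\beta},$$
where
$$A_\beta=\frac{H_\beta(\hat\beta;cd,du)}{H_\beta(\hat\beta;c,u)},\qquad A'_\beta=G_\beta(\bar0(cu);cd,du),\qquad A''_\beta=G_\beta(\bar\beta(du);d,u).$$
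With this value of $\lambda_\beta$, equation (5) is the theorem with $A_\beta/(A'_\beta A''_\beta)$ in place of $\Delta_\beta$.

Both quantities equal $1$ at $\beta=0$, so we compare them along an upward step. Put $\tau=ut^{n-1}$. Let $z=\bar\beta_1$ for the step $s_0$ and $z=\bar\beta_n$ for the step $s_n$. For the step $s_i$, let $Y$ and $Y_d$ be the ratios of coordinates $i$ and $i+1$ in $\bar\beta(u)$ and $\bar\beta(du)$. By (1)–(4) and Section 5, the three quantities are multiplied by the following factors.

| step | $A$ | $A'$ | $A''$ |
|---|---|---|---|
| $s_0$ | $\dfrac{[qd^2z^2]}{[qz^2]}$ | $\dfrac{[\tau/(d^2z)]}{[q\tau z]}$ | $\dfrac{[1/(qd^2z^2)][q\tau z]}{[qz^2][\tau/(d^2z)]}$ |
| $s_n$ | $\dfrac{[d^2/z^2][euz][u/z]}{[1/z^2][d^2u/z][c^2uz]}$ | $\dfrac{[eu/z]}{[c^2uz]}$ | $\dfrac{[d^2/z^2][uz]}{[z^2][d^2u/z]}$ |
| $s_i$ | $\dfrac{[Y_d][Y/t]}{[Y][Y_d/t]}$ | $1$ | $\dfrac{[Y_d][Yt]}{[Y][Y_d/t]}$ |

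So $A/(A'A'')$ is multiplied, in the three cases, by
$$-1,\qquad-\frac{[euz][u/z]}{[eu/z][uz]},\qquad\frac{[Y/t]}{[Yt]}.$$

The same factors govern $\Delta_\beta$. The step $s_0$ raises $|\beta|$ by one. The step $s_n$ adds one factor to the last product in $\Delta_\beta$, with $z=1/(uq^mt^r)$.

The step $s_i$ moves the sum or the difference of the two affected heights from $2nm-1$ to $2nm+1$, where $m=\beta_{i+1}-\beta_i$. It therefore adds $1/Y$ to $I(\beta)$. No other change in $I(\beta)$ occurs in any step, since the remaining sums and differences of two heights change by at most one and are never divisible by $2n$. $\square$

## 8. More on the polynomial limit

From now on $p=0$, and $a$ is an independent parameter. For $0<i<n$ we have
$$C_i(y)=\frac{(1-Y)T_i-(1-t)Y}{t-Y}.$$

The Bruhat order on $\mathbb Z^n=W\cdot0$ is generated by the following relations: of two weights exchanged by a reflection, the smaller is the one nearer to an interior point of the alcove $-\frac12<v_1<\dots<v_n<0$.

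Any two lattice points on a line parallel to a root are exchanged by a reflection. Together with the lifting property of the Bruhat order, this gives the following standard fact.

$(*)$ If $\beta\to s_i\beta$ is upward and $\gamma\le\beta$, then every lattice point of the segment $[\gamma,s_i\gamma]$ is $\le s_i\beta$. The weight $s_i\beta$ itself occurs only when $\gamma=\beta$.

*Proof (of Theorem 1.7):* Put $c=a/u$ and let $u\to\infty$. Along an upward step, $uC_0$, $uC_n$ and $C_i$ tend to nonzero multiples of the operators defining $N_\beta$. So $u^{\sum k_i}G_\beta$ converges locally uniformly to a nonzero multiple of the polynomial produced by any upward path to $\beta$.

The vanishing assertion passes to the limit. So does the nonvanishing, because the factors (2) have exact order $u^{-1}$ and the factor (3) has a nonzero limit. In the limit, Proposition 3.1 gives two facts:

- $N_\beta$ is $s_0$-invariant if $\beta_1\ge0$.
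- $(1-ax_n)N_\beta$ is $s_n$-invariant if $\beta_n<0$.

We prove the assertion about monomials along the path. Write $N_\beta=\sum f_\gamma x^\gamma$. For upward steps $s_0$ and $s_n$, the two invariances give, respectively,
$$x_1^{-1}N_\beta=\sum_\gamma q^{-\gamma_1}f_\gamma\, x^{s_0\gamma},\qquad -ax_nN_\beta=\frac{a-x_n}{x_n-x_n^{-1}}(1-s_n)N_\beta .$$
So in each of the three kinds of step, the term $x^\gamma$ is replaced by a combination of monomials on the segment $[\gamma,s_i\gamma]$. The term $x^\beta$ produces $x^{s_i\beta}$ with coefficient $1$. The assertion now follows from $(*)$ and the convexity of $|\cdot|$.

Thus every path gives the same monic polynomial. $\square$

Order the weights by comparing first $\sum\beta_i^2$ and then $\langle\beta,\rho\rangle$, and break ties arbitrarily. Call this total order $\prec$. It has finite initial segments.

The order $\prec$ refines the Bruhat order, as one sees by using the interior point $-\varepsilon\rho$ with $\varepsilon$ small. It also refines $\subseteq$. Indeed, if $\beta\subsetneq\gamma$, then $\sum\beta_i^2\le\sum\gamma_i^2$, and $\sum h_i^2=\|2n\beta+\rho\|^2$ is strictly smaller for $\beta$ than for $\gamma$.

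We use two known properties of the Koornwinder polynomials. Let $\tilde E_\gamma$ be the polynomial with dual parameters $\tilde a_1=\tilde a$ and $\tilde a_i=a_1a_i/\tilde a$ for $i=2,3,4$.

1) *Triangularity* [St, §4]. The polynomial $E_\alpha-x^\alpha$ involves only monomials $x^\gamma$ for which either $\gamma^+<\alpha^+$, or $\gamma^+=\alpha^+$ and $\gamma<\alpha$. Here $\gamma^+$ is the partition formed by the $|\gamma_i|$, and $<$ is the dominance order of type $BC_n$. In particular $\gamma\prec\alpha$.

2) *Duality* [S3], [St]. We have $E_\alpha(\bar0(a))\ne0$, and
$$\frac{E_\alpha(\bar\gamma(a))}{E_\alpha(\bar0(a))}=\frac{\tilde E_\gamma(\bar\alpha(\tilde a))}{\tilde E_\gamma(\bar0(\tilde a))}.$$

Our use of reciprocal parameters accounts for the absence of inverses on the evaluation points.

*Proof (of Theorem 1.8):* By triangularity and Theorem 1.7,
$$\frac{E_\alpha(x)}{E_\alpha(\bar0(a))}=\sum_{\beta\preceq\alpha}b_{\alpha\beta}N_\beta(x;a),\qquad b_{\alpha\alpha}=\frac1{E_\alpha(\bar0(a))}.$$
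Evaluate at the points $\bar\gamma(a)$, invert the triangular matrix $N_\beta(\bar\gamma(a);a)$, and apply duality. This gives $b_{\alpha\beta}=\phi_\beta(\bar\alpha(\tilde a))$ for all $\alpha$, where $\phi_\beta$ is a combination of the $\tilde E_\gamma$ with $\gamma\subseteq\beta$.

So $\phi_\beta$ lies in the span of the $N_\gamma(\cdot\,;\tilde a)$ with $\gamma\preceq\beta$. It vanishes at $\bar\alpha(\tilde a)$ for all $\alpha\prec\beta$, and is therefore a multiple of $N_\beta(\cdot\,;\tilde a)$. The value of $b_{\beta\beta}$ fixes the multiple. By Theorem 1.7, only terms with $\beta\subseteq\alpha$ remain. $\square$

*Proof (of Corollary 1.9):* Let $S=\{\beta:\beta\supseteq\alpha,\ |\beta|=|\alpha|\}$. By Theorem 1.7, some combination $f$ of the $N_\beta$ with $\beta\in S$ satisfies $f(\bar\gamma(a))=\delta_{\alpha\gamma}$ for $\gamma\in S$.

This $f$ involves only monomials $x^\gamma$ with $|\gamma|\le|\alpha|$, and it vanishes at $\bar\gamma(a)$ unless $\gamma\supseteq\alpha$. Every $\gamma\supseteq\alpha$ with $|\gamma|\le|\alpha|$ lies in $S$. Hence $f=D_\alpha$. $\square$

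Finally we return to [S2]. For a composition $\beta$, let $\mathsf G_\beta$ and $\mathsf G'_\beta$ be the polynomials denoted there by $G_\beta$ and $G'_\beta$. Let $w_o$ reverse the coordinates.

- The polynomial $\mathsf G_\beta$ has degree $|\beta|$ and coefficient $1$ at $x^\beta$. It vanishes at $\bar\gamma(t^{1-n})$ for all other compositions $\gamma$ with $|\gamma|\le|\beta|$.
- The polynomial $\mathsf G'_\beta$ has the same top homogeneous part. It vanishes at $q\,\bar\gamma(1)$, where $\gamma=-(1,\dots,1)-w_o\delta$, for all compositions $\delta$ with $|\delta|<|\beta|$. These are the points $\tilde\delta$ of [S2].

Theorem 1.3 of [S2] is the expansion of $\mathsf G_\alpha(\lambda x)$ in the basis $\mathsf G'_\beta(x)$.

*Proof (of Proposition 1.6):* In Corollary 1.5 put $c=a/u$ and let $u\to\infty$. By Theorem 1.2, the left side tends to a nonzero multiple of $N_\alpha(x;ad^2)$.

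Suppose an upward path to $\beta$ has $m_0$ steps $s_0$ and $m_n$ steps $s_n$. Then $m_0-m_n$ is the number of negative entries of $\beta$. Since $\alpha$ is a composition, $\bar\alpha(du)=u\,\bar\alpha(d)$, and the recursion gives
$$\Delta_\beta=O(u^{2m_n}),\qquad G_\beta(\bar\alpha(du);d,u)=O(u^{m_n-m_0}),\qquad G_\beta(x;c,u)=O(u^{-m_0-m_n}).$$
So only compositions survive. We obtain an expansion of $N_\alpha(x;ad^2)$ in the $N_\beta(x;a)$ with $\beta$ a composition.

Compositions are generated from $0$ by upward steps $s_i$ with $0<i<n$, together with the map
$$\beta\mapsto\beta^\flat=(\beta_2,\dots,\beta_n,\beta_1+1).$$
With $\mathbf T=T_{n-1}\cdots T_1$ and $z=q^{\beta_1}t^{r_1}$, the recursion gives
$$N_{\beta^\flat}=-aq^{\beta_1}\Big(x_n-\frac1{qaz}\Big)\,\mathbf T\,\Big(\frac1{x_1}-\frac1{az}\Big)N_\beta .$$
Hence the limits
$$g_\beta=\lim_{a\to\infty}a^{-|\beta|}N_\beta(ax;a),\qquad g'_\beta=\lim_{a\to0}a^{|\beta|}N_\beta(x/a;a)$$
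exist, and they satisfy
$$g_{\beta^\flat}=q^{\beta_1}x_n\mathbf T\,(z^{-1}-x_1^{-1})\,g_\beta,\qquad g'_{\beta^\flat}=q^{\beta_1}z^{-1}\big(x_n-(qz)^{-1}\big)\mathbf T\,g'_\beta .$$

Since $x_n\mathbf Tx_1^{-1}=t^{n-1}T_{n-1}^{-1}\cdots T_1^{-1}$, both limits are polynomials of degree $|\beta|$. They have the same top homogeneous part, with coefficient $1$ at $x^\beta$.

By Theorem 1.7, $g_\beta$ vanishes at $\bar\gamma(1)$ for compositions $\gamma\not\supseteq\beta$. These include all $\gamma\ne\beta$ with $|\gamma|\le|\beta|$.

Likewise $g'_\beta$ vanishes at $\bar\gamma(1)$ for $\gamma=-(1,\dots,1)-w_o\delta$, unless $\beta\subseteq\gamma$. Comparing levels shows that $\beta\subseteq\gamma$ forces $|\beta|\le|\delta|$. Therefore
$$g_\beta(x)=t^{(n-1)|\beta|}\mathsf G_\beta(t^{1-n}x),\qquad g'_\beta(x)=q^{-|\beta|}\mathsf G'_\beta(qx).$$

In the expansion of $N_\alpha(x;ad^2)$, put $d^2=qt^{1-n}/(\lambda a^2)$, replace $x$ by $x/(qa)$, multiply by $a^{|\alpha|}$, and let $a\to0$. The left side tends to a nonzero multiple of $\mathsf G_\alpha(\lambda x/q^2)$. The rescaled basis polynomials tend to nonzero multiples of the linearly independent polynomials $\mathsf G'_\beta(x)$.

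So the coefficients converge. As $\lambda$ is arbitrary, the limit is the expansion of [S2, Th. 1.3]. $\square$
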